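# Spine Graphs and the Diameter of the Pressure Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Teichmüller space of a compact surface with non-empty boundary has finite diameter in the pressure metric, except possibly for the one-holed torus. The moduli space has finite diameter in every case. We also prove that Outer space of rank at least four is bounded in the entropy metric, which answers a question of Aougab–Clay–Rieck. The main tool is a holomorphic iterated function scheme built on a spine graph, with estimates that remain uniform as funnels widen and curves are pinched.

## 1 Introduction

Let $S$ be a compact oriented surface of genus $g$ with $n\ge1$ boundary components and $\chi(S)<0$. Let $\mathcal T(S)$ be the space of marked hyperbolic structures on $S$ with geodesic boundary of arbitrary lengths. Equivalently, its points are marked surfaces with $n$ funnels. Let $\mathrm{Mod}(S)$ be the group of mapping classes preserving each boundary component.

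For $X\in\mathcal T(S)$, write $\ell_X$ for the length function, $h(X)$ for the critical exponent, and $R_T(X)$ for the set of closed geodesics of length at most $T$. For a function $F$ of closed geodesics, set
$$\langle F\rangle_X=\lim_{T\to\infty}\frac1{|R_T(X)|}\sum_{\gamma\in R_T(X)}\frac{F(\gamma)}{\ell_X(\gamma)},\qquad J(X,X')=\frac{h(X')}{h(X)}\langle\ell_{X'}\rangle_X .$$

**Theorem 1.1** (Bridgeman–Canary–Labourie–Sambarino [BCLS]). *The functions $h$ and $J$ are analytic, and $J\ge1$. The Hessian of $J(X,\cdot)$ at $X$ is a $\mathrm{Mod}(S)$-invariant Riemannian metric on $\mathcal T(S)$.*

This is the *pressure metric*, and we write $d$ for its distance function. For a closed surface the same construction gives a multiple of the Weil–Petersson metric, which has infinite diameter. Applied to marked metric graphs of rank $r$, it gives the *entropy metric* on Outer space [ACR].

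### 1.1 Main Results

**Theorem 1.2.**

*(a) The moduli space $\mathcal T(S)/\mathrm{Mod}(S)$ has finite diameter in the pressure metric.*

*(b) If $S$ is not a one-holed torus, then $\mathrm{Mod}(S)$ fixes a point of the metric completion, and $\mathcal T(S)$ itself has finite diameter.*

**Theorem 1.3.** *For $r\ge4$, Outer space of rank $r$ has finite diameter in the entropy metric.*

Theorem 1.3 answers Question 1.5 of [ACR]. We do not decide (b) for the one-holed torus, we do not treat $r=3$, and we do not give a full description of either completion.

### 1.2 Three-Funneled Spheres

The theorem has content even when $\mathrm{Mod}(S)$ is trivial. For a pair of pants it says that the octant of funnel widths $(0,\infty)^3$ is bounded. The limiting graphs have rank two, where the entropy metric is complete and unbounded [ACR]. Short paths must therefore stay away from the graph limit. Ours shrink all three widths by a common factor, a motion that a graph does not detect.

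### 1.3 Background

Our starting point is Talbott's comparison [Tal] between a surface with wide funnels and its spine graph, made through a holomorphic iterated function scheme (IFS) indexed by directed edges. It extends work of Weich [Wei]; see also [LMPT]. We use a scheme of this kind to compare *derivatives* of lengths, and we allow edges of length zero and pinched curves.

Pressure metrics for graphs were introduced by Pollicott–Sharp [PS] and studied by Kao [Kao]. Xu [Xu] used the graph limit to show that $\mathcal T(S)$ is incomplete. Aougab–Clay–Rieck [ACR] proved that $\mathrm{Out}(F_r)$ has a bounded orbit for $r\ge4$. They asked whether the whole space is bounded, and asked for an understanding of the completion of $\mathcal T(S)$ (Problem 1.7; compare [BCS, Problem 5]). The idea of passing the entropy cheaply between distant subsystems is theirs, as is the suggestion to reach a proper subgraph at bounded cost.

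Blayac–Hamenstädt–Marty–Monti [BHMM] bound pressure lengths of grafting paths in Hitchin components through two derivatives of length functions, and Lemma 2.1 is in that spirit. They ask whether Hitchin components are bounded, a question we do not address. They also report that Fioravanti–Hamenstädt–Jäckel–Zhang proved boundedness for quasi-Fuchsian space.

### 1.4 Organization

Section 2 gives two length estimates and introduces coordinates. Section 3 constructs the IFS, and Section 4 estimates its equilibrium state. Section 5 treats scaling rays, Section 6 constructs the fixed point, and Section 7 treats graphs. Section 8 assembles the main results.

### 1.5 Asymptotic Notation and Implicit Constants

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $S$, or on $r$, unless stated otherwise. The letter $\kappa$ is a small positive constant of the same kind, which may decrease from line to line. For surfaces, $0<h<1$.

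## 2 Preliminaries

### 2.1 Lengths of Paths

**Lemma 2.1.** *Let $X_s$ be an analytic path on an interval of length at most $1$. Let $\ell_s$ be $\ell_{X_s}$ times any smooth positive function of $s$, and compute $h$ and $\langle\cdot\rangle$ with $\ell_s$. Put $\sigma=\langle\ell'\rangle$. Then $\sigma=-h'/h$ and*
$$\|\dot X\|^2=\langle\ell''\rangle-\sigma'-\sigma^2 .$$
*If $|\sigma|\le M$ and $\langle\ell''\rangle\le M$ throughout, the path has length at most $\sqrt{3M}$.*

**Proof.** Rescaling does not change $J$. Lengths are periods of Hölder functions that depend analytically on $s$ [BCLS], so we may differentiate $J(X_{s_0},X_s)=h(s)\langle\ell_s\rangle_{s_0}/h(s_0)$ inside the average. The first derivative vanishes at $s_0$, which gives $\sigma=-h'/h$. The second derivative is $h''/h+2\sigma h'/h+\langle\ell''\rangle$, which is the stated formula. Integrating gives $\int\|\dot X\|^2\le3M$, and Cauchy–Schwarz finishes the proof. $\square$

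Let $DX$ denote the double of the compact surface $X$.

**Lemma 2.2.** *If there is a marking-preserving $K$-quasiconformal map $DX\to DX'$, then $d(X,X')=O_K(1)$.*

**Proof.** Let $\mu$ be the Beltrami coefficient, extended to the sphere by reflection. The coefficients $\zeta\mu/\|\mu\|_\infty$, $|\zeta|<1$, give a holomorphic family of quasi-Fuchsian groups, which are Fuchsian for real $\zeta$. Restricting to $\pi_1S$ gives a path from $X$ to $X'$. Each complex length is holomorphic in $\zeta$ with positive real part. Hence $|\ell'|+|\ell''|=O_K(\ell)$ on $[0,\|\mu\|_\infty]$, and Lemma 2.1 applies. $\square$

### 2.2 Spines

A *chart* $\tau$ consists of two pieces of data.

1. A possibly empty multicurve of essential non-peripheral curves, called the *glued curves*.
2. An ideal triangulation of the surface cut along them, with boundary components treated as punctures.

There are finitely many charts modulo $\mathrm{Mod}(S)$. The dual trivalent ribbon graph $G$ is a spine of the cut surface, and its faces $f$ are the boundary components.

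Give each edge a shear $x_e\ge0$, and let $L_f=\sum_{e\in f}x_e$, counted with multiplicity. We require that every $L_f>0$, and that the two faces of a glued curve have the same length, which is at most $2$. The shears define a hyperbolic structure on the cut surface with boundary lengths $L_f$.

To glue along a curve of length $L$, lift it and choose on each side a vertex of an adjacent spiraling triangle, other than an endpoint of the lift. Prescribe the signed distance $\theta L$ between the orthogonal projections of these vertices. The result is a point $X(x,\theta)\in\mathcal T(S)$. The cyclic order of ideal points is topological, so changing the reference points changes $\theta$ by an amount bounded in terms of the topological choice alone. We write
$$Y_f=1+\log^+(1/L_f).$$

Each directed edge $e$ has a *frame*. This is the upper half-plane coordinate in which the dual geodesic is $(0,\infty)$, the triangle behind it is $(-1,0,\infty)$, and the triangle ahead is $(0,e^{-x_e},\infty)$. After $e$, a path turns around the vertex $0$ or the vertex $\infty$. The next frame is then mapped to the present one by, respectively,
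$$U_{x_e}(z)=\frac{e^{-x_e}z}{1+z},\qquad T_{x_e}(z)=e^{-x_e}(1+z).$$
A *run* is a string of turns of one kind, and it follows a face. Runs compose to
$$U(z)=U_{x_1}\cdots U_{x_j}(z)=\frac{e^{-P}z}{1+az},\qquad T(z)=T_{y_1}\cdots T_{y_k}(z)=e^{-y_1}\big(b+e^{-(Q-y_1)}z\big),$$
where $P=\sum x_i$, $Q=\sum y_i$, and
$$a=1+e^{-x_j}+\dots+e^{-(x_2+\dots+x_j)},\qquad b=1+e^{-y_2}+\dots+e^{-(y_2+\dots+y_k)}.$$
For a run making $q$ full turns around $f$, the corresponding sum is $\asymp1+\min(q,1/L_f)$.

Let $A$ and $B$ be the corresponding sums for the infinite $U$-run ending at $e$ and the infinite $T$-run starting at $e$. In the frame of $e$, the two faces along $e$ lift to the semicircle on $[-1/A,0]$ and the vertical line over $u=e^{-x_e}B$. The distance $\delta_e$ between them satisfies
$$\sinh^2(\delta_e/2)=e^{-x_e}AB. \tag{2.1}$$

**Lemma 2.3.** *Let $X\in\mathcal T(S)$, and fix a possibly empty multicurve of non-peripheral geodesics of length at most $K$. Then $X$ is at distance $O_K(1)$ from a point $X(x,\theta)$ with all $x_e>0$, in a chart whose glued curves include the multicurve.*

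**Proof.** We use two known facts.

- A closed hyperbolic surface with an orientation-reversing isometric involution has an invariant pants decomposition with lengths bounded in terms of the genus [BS].
- Two closed surfaces with bounded and comparable Fenchel–Nielsen lengths and equal twist angles are related by a quasiconformal map of bounded dilatation [Bis].

First stretch, symmetrically, the collars in $DX$ of the given curves. With dilatation $O_K(1)$ we can make these curves so short that the decomposition of [BS] must contain them, by the collar lemma. By Lemma 2.2 this costs $O_K(1)$.

The decomposition cuts $X$ along closed geodesics and orthogeodesic arcs of bounded length. Each piece is a hexagon, a pair of pants, or an annulus with a closed geodesic on one side and a single arc on the other. Multiply the closed lengths by a fixed factor and perturb them slightly, so that they are at most $2$ and none is the sum of two others. Glue along the interior closed curves, and triangulate as follows.

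- A hexagon becomes a triangle. An arc of length $\delta$ receives the shear $\max(1,2\log(1/\delta))$.
- An annulus becomes a self-folded triangle. Its inner shear is the length of the closed curve.
- Pants with lengths $l_1,l_2\le l_3$ become a theta graph with shears $(l_i+l_j-l_k)/2$ if $l_3<l_1+l_2$. Otherwise they become a dumbbell with shears $l_1$, $l_2$, $(l_3-l_1-l_2)/2$.

The faces along an arc have length at least $1$, so $A,B\asymp1$ in (2.1). The new arc lengths are therefore comparable to the old ones. Choose $\theta$ to match the twist angles; the other twists on the double vanish by symmetry. Now apply [Bis] and Lemma 2.2. $\square$

## 3 The Iterated Function Scheme

### 3.1 Blocks

We code the geodesics that remain in the compact surface and are not asymptotic to a face. Such a geodesic has an itinerary of turns, in which crossing a glued curve appears as an infinite $T$-run followed by an infinite $U$-run. Cut the itinerary at two kinds of directed edge, which we call *states*.

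- An *ordinary state* is an edge between a $T$-turn and a following $U$-turn.
- An *exit state* is the edge before the last $U$-turn of the infinite run that follows a crossing.

The resulting *blocks* are maps $F=U\circ T$ or $F=U\circ H$. Here $U$ and $T$ are finite runs, and $U$ is a single turn if the block starts at an exit state. The map $H$ describes the crossing of a glued curve of length $L$. It sends $0$ to $u$ and $-1/A$ to $\infty$, where $u$ belongs to the entry frame and $A$ to the exit frame. So
$$H(z)=u\big(1+\varrho e^{t}\Phi(z)\big),\qquad \Phi(z)=\frac{Az}{1+Az},\qquad t=L(k+\theta),\quad k\in\mathbb Z.$$
The factor $\varrho\asymp1$ accounts for the choice of reference vertices. It is a product of boundedly many terms $e^{\pm x_e}$ and ratios of sums $A$, $B$ on the two glued faces. Also $u\asymp A\asymp1/L$.

Define the *cost* of a block by
$$c(U\circ T)=P+Q+2\log a+2\log b,\qquad c(U\circ H)=P+|t|+2\log a+2Y_f,$$
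where $f$ is the face crossed.

Give each ordinary state the disc $\{|z-\frac12|<1\}$. Give each exit state the disc with diameter $(\kappa_0/2,2)$, where $\kappa_0=e^{-2}/(1+2e^2)$.

**Lemma 3.1.** *Each block maps the disc of its final state into a fixed compact subset of the disc of its initial state. Moreover, $\psi_F=-\log F'$ equals $c(F)+O(1)$.*

**Proof.** Let $w=T(z)$ or $H(z)$. Then $\operatorname{Re}w>0$, so $U(w)$ lies in the closed disc with diameter $[0,1]$. If the block starts at an exit state, its first two edges lie on a glued face and have shears at most $2$. Then $\operatorname{Re}w\ge e^{-2}/2$, and $U(w)$ lies in the closed disc with diameter $[\kappa_0,1]$.

Direct differentiation gives, in the two cases,
$$\psi_F=P+Q+2\log(1+aT), \tag{3.1}$$
$$\psi_F=P+2\log\Big(a+\frac1H\Big)+\log\frac{u}{\varrho\Phi'}+2\log\big(e^{-t/2}+\varrho e^{t/2}\Phi\big). \tag{3.2}$$
In (3.1), $|T|\asymp e^{-y_1}b$. The first edge of the $T$-run lies on the faces of both runs, so $y_1>2$ forces $a,b\asymp1$. Thus $|1+aT|\asymp ab$ whether or not $y_1>2$. In (3.2), $|1/H|\le e^2$, $|\Phi'|\asymp L$, and $\Phi$ stays in a compact subset of the right half-plane. $\square$

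By the Schwarz lemma, the blocks contract uniformly in the hyperbolic metrics of the discs. On the space of admissible sequences $F_0F_1\cdots$, put $\Psi=\psi_{F_0}(z)$, where $z$ is the limit point of $F_1F_2\cdots$. The periods of $\Psi$ are the lengths of the closed geodesics other than faces. The sequence space is the same for all points of a chart, and it is irreducible because the geodesic flow is transitive.

The measure of maximal entropy gives no mass to the uncoded geodesics. It therefore corresponds to the equilibrium state of $-h\Psi$, which has pressure zero (see [MU] for shifts of this type). Write $\mathbb E$ for expectation in this state. Along a path in a chart,
$$\langle\ell'\rangle=\mathbb E\Psi'/\mathbb E\Psi,\qquad \langle\ell''\rangle=\mathbb E\Psi''/\mathbb E\Psi .$$
Uniform contraction gives $\mathbb E\Psi\gtrsim1$, and hence $\mathbb E\Psi\gtrsim1+\mathbb E\,c(F_0)$.

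### 3.2 Variations

A direction $v$ in a chart is *admissible* in either of two cases.

1. It moves only $\theta$, with each component at most $1$ in absolute value.
2. It moves only $x$, and $|v_e|\le\min(1+x_e,L_f,L_{f'})$, where $f$ and $f'$ are the faces along $e$.

The radial direction $v=x$ is admissible. A *step* is a straight segment, parametrized by an interval of length at most $1$, whose velocity is admissible throughout.

Let $\Lambda_v(F)$ be the sum of $|v_e|$ over the finite runs of $F$. Add $1+|t|$ if $F$ crosses a curve whose twist or adjacent shears are moved by $v$. Let $\Delta_v(F)$ be the derivative along $v$ of $P+Q$, or of $P+|t|$ with the sign of $t$ frozen. Then $|\Delta_v|\lesssim\Lambda_v$.

**Lemma 3.2.** *For admissible $v$,*
$$\mathbb E|\Psi'-\Delta_v|+\mathbb E|\Psi''|\lesssim\mathbb E\min(1,\Lambda_v).$$
*In particular, a step has length $\lesssim\sup(\mathbb E\Lambda_v/\mathbb E\Psi)^{1/2}$.*

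**Proof.** Move the parameters by $\zeta v$, with $\zeta$ complex and $|\zeta|\le\kappa$. Put $\epsilon_F=|\zeta|\min(1,\Lambda_v(F))$.

Let $\Sigma$ be a sum of consecutive shears in a run. Splitting it into full turns and a remainder shows that it changes by $O(|\zeta|(1+\Sigma))$. In a finite run it also changes by at most $|\zeta|\Lambda_v$. So $e^{-\Sigma}$ changes by $O(\epsilon_Fe^{-\Sigma/2})$. Summing these errors, $a,b,A,B,u,\varrho$ all change by relative errors $O(\epsilon_F)$.

In (3.1), if $y_1\le2$ then $aT$ changes by a relative error $O(\epsilon_F)$. If $y_1>2$ then $a,b\asymp1$, and $aT$ changes by an absolute error $O(\epsilon_F)$. In (3.2), $t$ changes by $O(\epsilon_F(1+|t|))$, so $e^{-|t|}$ and $1/H$ change by $O(\epsilon_F)$. In every case $F$ changes by $O(\epsilon_F)$, and $\psi_F$ changes by $\zeta\Delta_v(F)+O(\epsilon_F)$.

For small $\kappa$ the perturbed blocks still map the discs into fixed compact sets. So $\Psi$ is holomorphic in $\zeta$, and it changes by
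$$\zeta\Delta_v(F_0)+O\Big(\sum_{i\ge0}(1-\kappa)^i\epsilon_{F_i}\Big).$$
Cauchy's estimates and shift invariance give the first claim. Lemma 2.1 gives the second. $\square$

## 4 Estimates on the Equilibrium State

### 4.1 A Cycle Decomposition

A finite run on a face with $m$ sides is *winding* if it has more than $m$ turns. The *type* of a block records the following data:

- its initial and final states, and whether it crosses;
- the number of turns in each non-winding run;
- the number of turns modulo $m$ in each winding run.

There are at most $N=O(1)$ types. They are the edges of a directed graph whose vertices are the states.

Let $w$ be the sum of $e^{-hc(F)}$ over the blocks of a type. For a closed chain $C$ of types, let $w(C)$ be the product of these weights. Let $x(C)$ be the total shear of the finite runs in $C$, each taken as short as its type allows. Put
$$W_f=\int_0^{Y_f}e^{(1-2h)y}\,dy\gtrsim1,\qquad V_f=e^{(1-2h)Y_f}\lesssim W_f .$$
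Summing over the number of full turns $q$ and over $k$ gives, for chains of bounded length,
$$w(C)\gtrsim e^{-hx(C)}\prod_{\text{winding runs}}W_f\prod_{\text{crossings}}V_f. \tag{4.1}$$
The reverse inequality holds when $h$ is bounded below, with a constant depending on that bound.

**Lemma 4.1.** *Given its type, a block has probability comparable to $e^{-hc(F)}/w$. Every closed chain of bounded length has $w(C)\lesssim1$. The probabilities $\nu$ of the types decompose over simple cycles as*
$$\nu=\sum_C\nu_C\mathbf 1_C,\qquad 0\le\nu_C\lesssim w(C)^{1/N}.$$

**Proof.** Let $\phi>0$ be the fixed function of the transfer operator with weights $(F')^h$. By Lemma 3.1 and uniform contraction, $\phi$ is comparable to a constant $\phi_i$ on each state $i$. Given the future point $z$, the preceding block is $F$ with probability $F'(z)^h\phi(Fz)/\phi(z)$. This proves the first claim. It also shows that a type from $i$ to $j$ satisfies $\nu\lesssim w\phi_i/\phi_j\lesssim1$.

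The ratios $\phi_i/\phi_j$ cancel around a closed chain, which gives $w(C)\lesssim1$. By shift invariance $\nu$ is a circulation, so it is a non-negative combination of simple cycles. Each coefficient is at most the geometric mean of $\nu$ along its cycle. $\square$

For $K\ge2$, let $G_K$ be the subgraph of edges with $x_e\le K$. Call a component *inert* if it is a tree, or if its only circuit is a face.

**Lemma 4.2.**

*(a) If $x(C)\le K$, the shortest itinerary along $C$ lies in non-inert components of $G_K$.*

*(b) If a component of $G_K$ has rank at least two, then $h\gtrsim1/K$. There is a constant $C_0$ such that, if this component contains a face with $Y_f\ge e^{C_0K}$, then $h\ge\frac12+e^{-C_0K}$.*

**Proof.** (a) Each edge of the itinerary is counted in $x(C)$ or lies on a glued face. Each portion of the itinerary between crossings, or the whole itinerary if there are none, is a bi-infinite reduced path with both kinds of turn. An inert component contains no such path.

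(b) Positive words in two independent loops of bounded combinatorial length give $h\gtrsim1/K$. Next, multiply a bounded power of $f$ by an independent loop. This gives a closed chain of bounded length with $x(C)\lesssim K$ and a winding run on $f$. By (4.1) and Lemma 4.1, $W_f\le e^{O(K)}$. But $W_f\ge Y_f$ if $h\le\frac12$, and $W_f\asymp\min(Y_f,(2h-1)^{-1})$ otherwise. $\square$

### 4.2 Small Critical Exponent

**Lemma 4.3.** *Suppose that $h\le\frac14$ and $K=\min_Cx(C)>0$. In the radial direction $v=x$,*
$$|1-\langle\ell'\rangle|+|\langle\ell''\rangle|\lesssim 1/K+h .$$

**Proof.** Since $h\le\frac14$, each factor $W_f$ or $V_f$ in (4.1) is $\gtrsim e^{Y_f/2}$. As $w(C)\lesssim1$, every face at which $C$ winds or crosses has $Y_f\lesssim1+hx(C)$.

The difference $c(F)-\Delta_x(F)$ is $O(1)$, plus $O(Y_f)$ for each winding run or crossing. Lemmas 3.1 and 3.2 therefore give
$$|\mathbb E\Psi-\mathbb E\Psi'|+|\mathbb E\Psi''|\lesssim\sum_C\nu_C\,(1+hx(C)).$$
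Divide by $\mathbb E\Psi\gtrsim\sum_C\nu_Cx(C)$. $\square$

Now fix $K_0\ge2$ and $c_1\le\frac14$ so that Lemma 4.3 gives $\langle\ell'\rangle\ge\frac12$ whenever $K\ge K_0$ and $h\le c_1$. Decrease $c_1$ so that $h>c_1$ whenever $G_{K_0}$ has a component of rank at least two.

### 4.3 Critical Exponent Bounded Below

Let $\Lambda_v(C)$ be the sum, over the types in $C$, of the conditional expectation of $\Lambda_v$. Thus $\mathbb E\Lambda_v=\sum_C\nu_C\Lambda_v(C)$. Put $\omega(y)=\min(y,1/y)^\kappa$.

**Lemma 4.4.** *Suppose that $h\ge c_1$ and $v$ is admissible.*

*(a) If $x(C)\ge1$, then $\Lambda_v(C)\lesssim x(C)$ and*
$$\frac{\nu_C\Lambda_v(C)}{\mathbb E\Psi}\lesssim e^{-\kappa x(C)}+\sum_{f:\,Y_f\ge\kappa x(C)}\frac{x(C)}{Y_f}.$$

*(b) If $h\ge\frac12+\eta$ with $0<\eta\le\frac14$, then $\nu_C\lesssim\eta^{-2}e^{-\kappa x(C)}$. If also $L_f\le2$, the runs and crossings at $f$ contribute $O(\eta^{-2}e^{-\kappa x(C)}L_f^{\kappa\eta})$ to $\nu_C\Lambda_v(C)$.*

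*(c) If $v$ moves only $x$ and $|v_e|\le x_e$ for all $e$, then*
$$\frac{\mathbb E\Lambda_v}{\mathbb E\Psi}\lesssim\sum_C\omega(x(C))+\sum_f\omega(L_f)+\sum_{C,f}\omega\big(x(C)/Y_f\big).$$

**Proof.** Given the type, the number $q$ of extra full turns in a winding run has law comparable to a normalization of
$$e^{-hqL_f}\big(1+\min(q,1/L_f)\big)^{-2h}. \tag{4.2}$$
The index $k$ of a crossing has law comparable to a normalization of $e^{-h|t|}$. In particular $qL_f$ and $|t|$ have bounded conditional means.

(a) The last observation gives $\Lambda_v(C)\lesssim x(C)$. Let $W$ be the largest of $1$ and the factors $W_f$, $V_f$ occurring in $C$. Then $w(C)\lesssim e^{-hx(C)}W^{2N}$.

If $W^{2N}\le e^{hx(C)/2}$, then $\nu_C\lesssim e^{-\kappa x(C)}$ and we are done. Otherwise $W\ge e^{\kappa x(C)}$ is attained at some face $f$. Since $W\lesssim e^{Y_f}$, this face has $Y_f\ge\kappa x(C)$. The mean of $1+c(F)$ on the corresponding type is $\gtrsim\min(Y_f,W)$. For a crossing this is clear, and for a winding run it follows from (4.2). Hence $\mathbb E\Psi\gtrsim\nu_C\min(Y_f,e^{\kappa x(C)})$, which proves (a).

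(b) All factors satisfy $W_f,V_f\lesssim1/\eta$, so Lemma 4.1 gives the bound on $\nu_C$. A run on $f$ contributes $O((1+q)L_f)$ to $\Lambda_v$, and by (4.2) this has mean $O(L_f^{2\eta})$. A crossing at $f$ contributes $O(1)$ on average. It also puts the factor $V_f\lesssim L_f^{2\eta}$ into $w(C)$, and hence $L_f^{2\eta/N}$ into the bound on $\nu_C$.

(c) Cycles with $x(C)\ge1$ are covered by (a), so let $x(C)<1$. Non-winding runs contribute at most $x(C)$. A winding run or crossing occurs at a face with $L_f\le2$. If $Y_f<e^{2C_0}$, it contributes $O(1)=O(\omega(L_f))$.

Otherwise, by Lemma 4.2(a), $f$ lies in a non-inert component of $G_2$. This component contains a face, so it has rank at least two. Lemma 4.2(b) gives $h\ge\frac12+\eta$ for a fixed $\eta>0$, and (b) bounds the contribution by $O(L_f^\kappa)$. $\square$

## 5 Scaling Rays

In each chart that admits strictly positive shears, fix a choice $x^*$ with $0<x_e^*\le1$. Make these choices equivariantly under $\mathrm{Mod}(S)$.

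**Lemma 5.1.** *Let all $x_e>0$. Then $X(x,\theta)$ is at distance $O(1)$ from one of the following:*

1. *the point $X(x^*,\theta)$; or*
2. *a point of the same chart with a simple closed geodesic of length $O(1)$ that is disjoint from the glued curves and is not parallel to a face.*

**Proof.** Follow $X(\lambda x,\theta)$ as $\lambda$ decreases from $1$. Write $K(\lambda)=\lambda\min_Cx(C)$. Stop at the first $\lambda$, if there is one, with $h\le c_1$ and $K\le K_0$.

Before stopping, $h<c_1$ implies $K>K_0$. In that case Lemmas 2.1 and 4.3 give
$$\frac{d\log h}{d\log\lambda}\le-\frac12. \tag{5.1}$$
So $h$ cannot cross $c_1$ downward as $\lambda$ decreases. The path thus consists of a first phase with $h<c_1$ and a second phase with $h\ge c_1$. Either phase may be empty.

*First phase.* On a dyadic interval $[\lambda_0/2,\lambda_0]$, use the parameter $s=\lambda_0/\lambda$ and the rescaled length $s\ell$. Its first two derivatives in $s$ are $\ell-\lambda\partial_\lambda\ell$ and $\lambda^2\partial_\lambda^2\ell/s$. By Lemmas 2.1 and 4.3, this part of the path has length $\lesssim\sup(1/K+h)^{1/2}$. Both $1/K$ and $h$ are bounded in this phase. Both decay geometrically as $\lambda$ doubles, the latter by (5.1). The total length is $O(1)$.

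*Second phase.* Each dyadic interval is a step, so we may use Lemmas 3.2 and 4.4(c). The arguments of $\omega$ are
$$\lambda x(C),\qquad \lambda L_f,\qquad \frac{\lambda x(C)}{1+\log^+(1/(\lambda L_f))}.$$
Each has logarithmic derivative in $[1,2]$ with respect to $\log\lambda$. The sum of $\sup\omega^{1/2}$ over all dyadic intervals is therefore $O(1)$.

Suppose the path stops. By Lemma 4.2(a), $G_{K_0}$ has a non-inert component at the stopping point. By the choice of $c_1$, this component has rank one. Its circuit is an embedded circle in $G$ that is not a face, and it represents the geodesic required in case 2.

Suppose the path never stops. The ray from $X(x^*,\theta)$ stays in the second phase, so it also has length $O(1)$. For small $\lambda$, join $\lambda x$ to $\lambda x^*$ by a segment. It consists of a number of steps independent of $\lambda$, each with $|v_e|$ at most the current shear of $e$. By Lemma 4.4(c) its length tends to $0$ with $\lambda$. This gives case 1. $\square$

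## 6 A Fixed Point in the Completion

Assume in this section that $S$ is neither a pair of pants nor a one-holed torus. We construct a limit in which geodesics spend almost all their time in a cusp, so that changing the rest of the surface costs nothing.

If $n\ge2$, let $\alpha$ be one fixed boundary component. If $n=1$, let $\alpha$ be any nonseparating curve, or any pair of disjoint curves with connected complement. A chart is *adapted* to $\alpha$ if its glued curves are the interior curves of $\alpha$ and each face coming from $\alpha$ is a monogon. Such a face is a loop of $G$, attached by an edge that we call its *stalk*. Let $X_\tau(K,\epsilon,\theta)$ have shear $\epsilon$ on these loops and $K$ on all other edges.

Throughout, $K$ is large, $\eta=e^{-C_0K}$, and we let $\epsilon\to0$ before $K\to\infty$.

**Lemma 6.1.** *Consider points of a chart with $G$ connected, all shears $O(K)$, and the faces of $\alpha$ of length $\epsilon$. Suppose that these faces are the only circuits of $G_{K/2}$ and lie in different components of it. Then a step through such points has length $O(e^{-\kappa K})+o(1)$ as $\epsilon\to0$.*

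**Proof.** Lemma 4.2 gives $h>\frac12$ for small $\epsilon$, and $x(C)>K/2$ for all $C$. The faces of $\alpha$ have $Y_f\to\infty$, and all other faces have $Y_f=1$. Apply Lemmas 3.2 and 4.4(a). $\square$

**Lemma 6.2.** *The limit $p_\tau=\lim_{K\to\infty}\lim_{\epsilon\to0}X_\tau(K,\epsilon,\theta)$ exists in the completion and does not depend on $\theta$.*

**Proof.** For small $\epsilon$ we have $h\ge\frac12+\eta$, by Lemma 4.2(b). Halving $\epsilon$ is a step. Runs and crossings at $\alpha$ are controlled by Lemma 4.4(b). A run on any other face meets the loops $O(1)$ times on average, and so contributes $O(\epsilon)$. The step therefore has length $\lesssim\eta^{-1}\epsilon^{\kappa\eta}$. These lengths are summable, so the inner limit exists.

By Lemma 6.1, the inner limits for $K$ and for $K'\in[K,2K]$ are at distance $O(e^{-\kappa K})$. Changing $\theta$ takes a number of steps independent of $K$ and $\epsilon$. $\square$

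**Lemma 6.3.** *If $\alpha$ is a single curve, then $p_\tau$ is the same point $p_\alpha$ for all charts $\tau$ adapted to $\alpha$.*

**Proof.** Deleting the inner edges of the monogons leaves a maximal system of arcs based at the other punctures. Any two such systems are related by ordinary flips and by flips of an arc inside a once-punctured bigon [Hat, Pen].

Recall what happens when an edge of shear $0$ is flipped. The surface is unchanged and the new diagonal has shear $0$. The four sides of the quadrilateral change by $\pm\log2$, with alternating signs.

For an ordinary flip, lower the shear of the edge from $K$ to $0$, flip it, and restore the shears to $K$. This takes $O(\log K)$ steps.

For the second kind of flip, lower the stalk to $0$ and flip it. The loop forms two consecutive sides of the quadrilateral, so its shear is unchanged. The face of $\alpha$ is now a bigon with shears $(\epsilon,0)$. Move these to $(0,\epsilon)$ in one step, and flip the edge whose shear is now $0$. This gives the new monogon. Restore the remaining shears to $K$.

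Each of these moves changes $\theta$ by an amount bounded independently of $K$ and $\epsilon$. Lemma 6.1 applies at every step, so the total length tends to $0$. $\square$

**Lemma 6.4.** *Let $n=1$, and let $\alpha,\beta$ be disjoint curves with connected complement. Then $p_\alpha=p_\beta$.*

**Proof.** Choose a chart $\tau$ adapted to $\alpha\cup\beta$. By symmetry it suffices to prove $p_\alpha=p_\tau$.

The two stalks of $\beta$ are dual to arcs bounding an annulus around $\beta$. Triangulate this annulus by two arcs crossing $\beta$. This gives a chart $\tau'$ adapted to $\alpha$, in which $\beta$ is a circuit of two edges with one stalk on each side. Let $K'=C_1K$, with the constant $C_1$ to be chosen. Starting from $X_{\tau'}(K,\epsilon,\theta)$, make four moves.

1. Raise the two stalks of $\beta$ to $K'$.
2. Lower the two edges of $\beta$ to $0$. Now $\beta$ has holonomy $U_0T_0$, of trace $3$ and length $l_0<2$. So this surface also lies in the chart $\tau$. There the loops of $\beta$ have shear $l_0$, its stalks have shear $K'+O(1)$, and the other shears are unchanged.
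3. In the chart $\tau$, lower the loops of $\beta$ from $l_0$ to $\epsilon$.
4. Lower the stalks of $\beta$ to $K$.

Moves 1 and 4 take $O(1)$ steps, and Lemma 6.1 covers them.

During moves 2 and 3, the two loops of $\alpha$ lie in one component of $G_K$, because $\alpha\cup\beta$ does not separate. So $h\ge\frac12+\eta$, with $\eta$ independent of $C_1$. By Lemma 4.4(b), every cycle through a stalk of $\beta$ has $\nu_C\lesssim\eta^{-2}e^{-\kappa K'}$.

In move 3, every cycle with $\Lambda_v(C)\ne0$ passes through such a stalk. As in Lemma 6.2, this move has length
$$\lesssim\sum_{j\ge0}\big(\eta^{-2}e^{-\kappa K'}2^{-j\kappa\eta}\big)^{1/2}\lesssim\eta^{-2}e^{-\kappa K'/2}.$$

In move 2 there are two further cycles, the single blocks $F$ that run once around $\beta$ in either direction. Let $i$ be the state of one of them. Given that a block ends at $i$, the probability that the last $j$ blocks all equal $F$ is $\lesssim e^{-hjl_0}$, by the formula in the proof of Lemma 4.1. This is at most $\frac12$ for some bounded $j$. Hence the probability of $F$ is at most a constant times the probability of the other blocks ending at $i$. Those blocks belong to cycles through a stalk of $\beta$. So move 2 consists of $O(\log K)$ steps, each of length $\lesssim(K'\eta^{-2}e^{-\kappa K'})^{1/2}$.

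For a large fixed $C_1$, all these lengths tend to $0$ as $K\to\infty$. $\square$

## 7 Metric Graphs

We now work in Outer space of rank $r\ge4$, and regard edge lengths up to scale. Put $\rho=1/h$. It is a concave, non-decreasing, homogeneous function of the edge lengths. Lemma 2.1 holds for graphs with the same proof. On a straight segment $\ell''=0$, so $\|\dot X\|^2=-\rho''/\rho$. A segment $[s_0,s_1]$ therefore satisfies
$$\text{length}^2\le(s_1-s_0)\,\frac{\rho'(s_0)-\rho'(s_1)}{\min\rho}. \tag{7.1}$$

Suppose that, along a family of segments, $\rho$ converges near the parameter interval to a positive piecewise affine function. Then the lengths of the segments tend to $0$. To see this, apply (7.1) separately to short intervals around the corners and to the remaining intervals, on which the derivatives converge.

Let $H\subset G$ be a connected subgraph of rank at least two, with fixed edge lengths.

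**Lemma 7.1.** *As the edges outside $H$ tend to infinite length, the graph converges to a point $p(G,H)$ of the completion. This point is unchanged by collapsing or expanding a forest of $G/H$, and by sliding the ends of outside edges along $H$.*

**Proof.** Constants here may depend on $H$. Suppose that every reduced excursion from $H$, and every circuit disjoint from $H$, has length at least $R$. For $s\ge h(H)$ and large $R$, the sum of $e^{-s\cdot\mathrm{length}}$ over excursions is $O(e^{-sR/2})$. The Poincaré series of $H$ is $O(1/(s-h(H)))$. Hence $0\le h-h(H)\lesssim e^{-\kappa R}$.

Let $\ell_{\rm out}$ be the length spent outside $H$. Comparing with the graph whose outside lengths are halved, concavity of $\rho$ gives $\langle\ell_{\rm out}\rangle\lesssim e^{-\kappa R}$. By Lemma 2.1, any segment with $|\ell'|\lesssim\ell_{\rm out}$ has length $\lesssim e^{-\kappa R/2}$. This applies to doubling outside edges, which proves convergence. It also applies to the stated moves, when the outside edges that are not collapsed have length $R$ and the others have length at most $R$. $\square$

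**Lemma 7.2.** *Let $H$ have rank at least three and no vertex of valence one. Then $H$ has a connected subgraph $H'$, of smaller rank but of rank at least two, with $d(p(G,H),p(G,H'))\lesssim1$.*

**Proof.** Let $e$ be a longest edge of $H$, of length $x_0$. Let $H'$ be the core of a component of $H\setminus e$ of largest entropy $h_\infty$. It has rank at least two, so $h_\infty\gtrsim1/x_0$. Increase the length $t$ of $e$ from $x_0$ to infinity. We first bound the length of this path for the graph $H$ alone.

Let $M(s)$ be the $2\times2$ matrix, indexed by the orientations of $e$, that sums $e^{-s\cdot\mathrm{length}}$ over the reduced paths in $H\setminus e$ between consecutive passages through $e$. Let $e^{\varphi(s)}$ be its Perron root. Then $h=h(t)>h_\infty$ solves $\varphi(h)=ht$. Differentiating,
$$\sigma:=t\rho'/\rho=\frac{t}{t+|\varphi'(h)|}.$$

We claim that
$$|\varphi'(s)|\le Nx_0+\frac{N}{s-h_\infty},\qquad N=O(1). \tag{7.2}$$
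Loop erasure writes each entry of $M$ as a finite sum of products. Each product has at most $N$ factors $e^{-sx_{e'}}$ and at most $N$ factors $1/(1-f(s))$, where $f$ is a first-return generating function in a subgraph. Such an $f$ is convex, non-increasing, and less than $1$ on $(h_\infty,\infty)$. So $-f'(s)\le(1-f(s))/(s-h_\infty)$. This gives (7.2) for the entries of $M$, and hence for the Perron root.

By Lemma 2.1, the interval $[t,2t]$ has length $\lesssim\sup\sigma^{1/2}$. With the rescaling used in the first phase of Lemma 5.1, it also has length $\lesssim\sup(1-\sigma)^{1/2}$.

Let $t_1\ge x_0$ be the first time at which $h\le2h_\infty$. Before $t_1$, (7.2) gives $1-\sigma\lesssim x_0/t$, so that part of the path has length $O(1)$. After $t_1$, integrating (7.2) gives
$$h_\infty t\le\varphi(h)\le2h_\infty t_1+Nx_0h_\infty+N\log\frac{h_\infty}{h-h_\infty}.$$
Since $h_\infty\gtrsim1/t_1$, it follows that $(h-h_\infty)/h_\infty\lesssim e^{-\kappa t/t_1}$. By concavity, $\sigma\lesssim e^{-\kappa t/t_1}$ as well. So the whole path has length $O(1)$.

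On compact ranges of $t$, these bounds pass to $G$ as the edges outside $H$ become long, because the concave functions $\rho$ converge together with their derivatives. Once $t$ is large, multiply the remaining edges of $H\setminus H'$ by a large factor. As $t$ and the outside lengths tend to infinity, $\rho$ tends to a piecewise affine function along this last segment, so its length tends to $0$. We end arbitrarily close to $p(G,H')$. $\square$

## 8 Proof of Main Results

**Proof of Theorem 1.2.** (a) Given $X$, apply Lemma 2.3 with the empty multicurve, and then Lemma 5.1. In case 2, add the new geodesic to the glued curves and apply both lemmas again. The number of glued curves increases each time, so case 1 occurs after at most $3g-2+n$ rounds.

Thus $X$ is at distance $O(1)$ from some $X(x^*,\theta)$. Dehn twists about the glued curves bring each component of $\theta$ into $[0,1]$. There are finitely many charts modulo $\mathrm{Mod}(S)$, so these points lie in a compact subset of moduli space.

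(b) For a pair of pants, $\mathrm{Mod}(S)$ acts trivially and (a) suffices. Otherwise, a mapping class carries $p_\alpha$ to the point associated with the image of $\alpha$. If $n\ge2$, Lemma 6.3 shows that $p_\alpha$ is fixed.

If $n=1$ then $g\ge2$, and any two nonseparating curves are joined by a chain of nonseparating curves in which consecutive curves are disjoint [FM, Theorem 4.4]. If two consecutive curves together separate $S$, one side has positive genus, and we insert a nonseparating curve of that side between them. Lemma 6.4 now shows that $p_\alpha$ does not depend on $\alpha$, so it is fixed.

The distance to this fixed point is a $\mathrm{Mod}(S)$-invariant $1$-Lipschitz function. By (a), it is bounded. $\square$

**Proof of Theorem 1.3.** Apply Lemma 7.2 repeatedly, starting with $H=G$. Every point is then at distance $O(1)$ from some $p(G,H)$ with $H$ of rank two. By Lemma 7.1 we may assume that $G$ consists of $H$, a bridge, and a rose with $r-2\ge2$ petals at the far end of the bridge.

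Let $H_0$ consist of two of these petals, each of length $y$. As the bridge and the other petals become long, $\rho$ tends to $\min(\rho(H),y/\log3)$. Lower $y$ from a large value to one with $y/\log3<\rho(H)$, and then multiply the edges of $H$ by a large factor. The limit of $\rho$ is piecewise affine along both segments, so their lengths tend to $0$. Hence $p(G,H)=p(G,H_0)$.

By scale invariance, $p(G,H_0)$ depends only on the marked topological pair $(G,H_0)$. These points form finitely many $\mathrm{Out}(F_r)$-orbits. By [ACR, Theorem 1.3], some orbit is bounded when $r\ge4$. The action is isometric, so every orbit in the completion is bounded, and the theorem follows. $\square$

## References

[ACR] T. Aougab, M. Clay, Y. Rieck, *Thermodynamic metrics on outer space*, arXiv:2009.13314.

[BCLS] M. Bridgeman, R. Canary, F. Labourie, A. Sambarino, *The pressure metric for Anosov representations*, Geom. Funct. Anal. 25 (2015), 1089–1179.

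[BCS] M. Bridgeman, R. Canary, A. Sambarino, *An introduction to pressure metrics for higher Teichmüller spaces*, arXiv:1507.03894.

[BHMM] P.-L. Blayac, U. Hamenstädt, T. Marty, A. E. Monti, *Hitchin grafting representations II: Dynamics*, arXiv:2407.07748.

[Bis] C. Bishop, *Quasiconformal mappings of Y-pieces*, Rev. Mat. Iberoamericana 18 (2002).

[BS] P. Buser, M. Seppälä, *Symmetric pants decompositions of Riemann surfaces*, Duke Math. J. 67 (1992).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Hat] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).

[Kao] L.-Y. Kao, *Pressure type metrics on spaces of metric graphs*, arXiv:1604.03173.

[LMPT] J. Li, C. Matheus, W. Pan, Z. Tao, *Selberg, Ihara and Berkovich*, arXiv:2412.20754.

[MU] R. D. Mauldin, M. Urbański, *Graph Directed Markov Systems*, Cambridge University Press, 2003.

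[Pen] R. Penner, *Decorated Teichmüller Theory*, European Mathematical Society, 2012.

[PS] M. Pollicott, R. Sharp, *A Weil–Petersson type metric on spaces of metric graphs*, Geom. Dedicata 172 (2014).

[Tal] H. Talbott, *Dynamical zeta functions and resonance chains for infinite-area hyperbolic surfaces with large funnel widths*, arXiv:2505.09840.

[Wei] T. Weich, *Resonance chains and geometric limits on Schottky surfaces*, Comm. Math. Phys. 337 (2015), 727–765.

[Xu] B. Xu, *Incompleteness of the pressure metric on the Teichmüller space of a bordered surface*, Ergodic Theory Dynam. Systems 39 (2019).
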